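\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}
\title{\bf Eventual monotonicity in time for reaction-diffusion equations with arbitrary reactions in arbitrary media}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study autonomous reaction-diffusion-advection equations in $\R^N$ with bounded measurable coefficients and an arbitrary Lipschitz reaction. We prove that a bounded positive solution with localized initial condition is increasing in time in the whole space at large times if and only if two of its time slices are ordered. In particular, every invading solution with compactly supported initial condition is eventually increasing everywhere, whether the reaction is monostable, ignition, bistable, multistable or of no particular type. The proof rests on a local principle: a solution which increases under all time shifts larger than $T$ has a nonnegative time derivative after a waiting time $e^{CT}$. This exponential dependence is optimal. The same principle yields results for initial conditions with unbounded support, and a Liouville theorem for planar and pulsating fronts with no structural assumption on the reaction.
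\end{abstract}

\section{Introduction and main results}\label{intro}

This paper deals with the sign of the time derivative of the solutions of
\begin{equation}\label{eq}
u_t=\dv(A(x)\nabla u)+q(x)\cdot\nabla u+f(x,u),
\end{equation}
mainly for the Cauchy problem in $(0,+\infty)\times\R^N$ with $u(0,\cdot)=u_0$. If $u_0$ is a stationary subsolution, then $u$ is nondecreasing in time from the start. A general solution first decreases at some places, and one would like to know whether this stops, everywhere at once, after a finite time. Grenier and Hamel~\cite{gh} conjectured that it does for a class of Fisher-KPP equations. We answer the question for all equations of the form~\eqref{eq}. The answer does not involve the shape of $f$ or the structure of the medium.

\subsubsection*{Framework and main assumptions}

The symmetric matrix field $A$, the vector field $q$ and the function $f$ are measurable in $x$, and there is $\nu\ge1$ such that
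\begin{equation}\label{hyp}
\nu^{-1}I\le A(x)\le\nu I,\quad |q(x)|\le\nu,\quad |f(x,0)|\le\nu,\quad |f(x,s)-f(x,s')|\le\nu|s-s'|
\end{equation}
for all $x\in\R^N$ and $s,s'\in\R$. These are our only standing assumptions. For a bounded solution, the values of $f$ outside its range play no role. A constant is called \emph{universal} if it depends only on $N$ and $\nu$.

Solutions are locally bounded weak solutions. They are continuous, and so are their time derivatives (see Lemma~\ref{lemder}). For $u_0\in L^\infty(\R^N)$, the Cauchy problem has a unique solution which is bounded on bounded time intervals, and the comparison principle holds. The initial condition is called \emph{localized} if it is not a.e.\ zero and if, for some $C_0,\beta>0$,
\begin{equation}\label{gauss}
0\le u_0(x)\le C_0\,e^{-\beta|x|^2}\quad\text{for a.e. }x\in\R^N.
\end{equation}
When $f(\cdot,0)=f(\cdot,1)=0$ and $0\le u_0\le1$, the solution is called \emph{invading} if $u(t,\cdot)\to1$ locally uniformly as $t\to+\infty$.

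Lastly, given $T>0$, we say that $u$ is \emph{$T$-monotone} in a cylinder $J\times\omega$ if
$$u(s,y)\le u(s',y)\quad\text{for all }y\in\omega\text{ and all }s,s'\in J\text{ with }s'-s\ge T.$$

\subsubsection*{Main results}

Our first result characterizes the localized solutions which end up increasing.

\begin{theo}\label{th1}
Assume that $f(\cdot,0)=0$, and let $u$ be a bounded solution of~\eqref{eq} with a localized initial condition. The following properties are equivalent:
\begin{itemize}
\item[\rm(a)] there is $t^*>0$ such that $u_t(t,x)>0$ for all $t\ge t^*$ and all $x\in\R^N$;
\item[\rm(b)] there are two distinct times $t_1,t_2\ge0$ such that $u(t_1,\cdot)\le u(t_2,\cdot)$ in $\R^N$;
\item[\rm(c)] there is $t_0>0$ such that $u(t_0,x)<\liminf_{t\to+\infty}u(t,x)$ for every $x\in\R^N$.
\end{itemize}
\end{theo}

Thus either no two time slices of $u$ are comparable, or $u$ is eventually strictly increasing in the whole space. The main case of application is the following.

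\begin{cor}\label{cor1}
Let $f$ and $u$ be as in Theorem~\ref{th1}.
\begin{itemize}
\item[\rm(i)] If $u(t,\cdot)$ converges pointwise to a steady state $p\ge u_0$, then {\rm(a)} holds. In particular, every invading solution with a localized initial condition is increasing in time in $\R^N$ at large times.
\item[\rm(ii)] If $A$, $q$ and $f$ do not depend on $x$, if $u$ is invading and if $\min_{|x|\le ct}u(t,x)\to1$ as $t\to+\infty$ for some $c>0$, then $u_t>c\,|\nabla u|$ in $\R^N$ for all large $t$.
\end{itemize}
\end{cor}

Part~(i) allows reactions which change type from place to place, solutions which split into several fronts, and propagation which is arbitrarily slow or partly blocked. For $u_t=\Delta u+f(u)$ with a monostable, ignition or unbalanced bistable $f$, part~(ii) applies to every $c$ below the spreading speed of~\cite{aw}. It says that, after one waiting time, all level sets move with instantaneous normal velocity larger than $c$.

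Both statements come from a local principle, which is the core of the paper.

\begin{theo}\label{th2}
There is a universal constant $C$ such that the following holds for all $T\ge1$, with $R=e^{CT}$.
\begin{itemize}
\item[\rm(i)] If $u$ solves~\eqref{eq} in an open set containing $(t-R,t]\times B_R(x)$ and is $T$-monotone in this cylinder, then $u_t(t,x)\ge0$.
\item[\rm(ii)] If $u$ solves the Cauchy problem and $u(\tau,\cdot)\ge u_0$ for all $\tau\ge T$, then either $u$ is independent of $t$, or $u_t>0$ in $(R,+\infty)\times\R^N$.
\end{itemize}
\end{theo}

There is no smallness condition on $T$, and the waiting time does not depend on the size of $u$. Neither this waiting time nor the decay~\eqref{gauss} can be substantially improved.

\begin{pro}\label{prosharp}
{\rm(i)} For every large $T$, the equation $u_t=u_{xx}-u_x+2u(1-u^2)$ in $\R$ has a solution with values in $[-1,1]$ such that $u(\tau,\cdot)\ge u_0$ for all $\tau\ge T$, and $u_t(t,x)<0$ for some $t\ge e^{T/11}$ and some $x\in\R$.

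{\rm(ii)} Let $f$ be a Lipschitz function vanishing on $[0,\theta]\cup\{1\}$ and positive in $(\theta,1)$, with $0<\theta<1$. Let $\psi\ge0$ be nondecreasing, with $\psi(r)\to+\infty$ and $\psi(r)=o(r^2)$ as $r\to+\infty$. Then $u_t=\Delta u+f(u)$ has an invading solution such that $u_0(x)\le e^{-\psi(|x|)}$ for large $|x|$, and $u_t$ takes negative values at arbitrarily large times.
\end{pro}

We next consider initial conditions with unbounded support, such as front-like ones. Assume that $f(\cdot,0)=f(\cdot,1)=0$ and that invasion is uniform: there are $\theta\in(0,1)$ and $\rho>0$ such that the solutions $v^y$ with initial conditions $\theta\one_{B_\rho(y)}$ satisfy
\begin{equation}\label{inv}
\inf_{y\in\R^N}\ \inf_{B_r(y)}v^y(t,\cdot)\to1\quad\text{as }t\to+\infty,\text{ for every }r>0.
\end{equation}
This is true in a periodic medium as soon as one compactly supported initial condition with $\|u_0\|_\infty<1$ invades. By comparison and~\cite{aw}, it is also true if $A=I$, $q=0$ and $f$ lies above a homogeneous ignition reaction. In the spirit of~\cite{hr,ghr}, we consider initial conditions for which there are a nonempty set $Y\subset\R^N$ and $R_0>0$ such that
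\begin{equation}\label{supp}
0\le u_0\le1,\qquad u_0\ge\theta\ \text{ in }Y+B_\rho,\qquad u_0=0\ \text{ outside }Y+B_{R_0}.
\end{equation}

\begin{theo}\label{th3}
Assume that $f(\cdot,0)=f(\cdot,1)=0$ and that~\eqref{inv} and~\eqref{supp} hold.
\begin{itemize}
\item[\rm(i)] If $\|u_0\|_\infty<1$, then $u_t>0$ in $\R^N$ for all large $t$.
\item[\rm(ii)] If there is $\eta>0$ such that $f(x,\cdot)$ is nonincreasing in $[1-\eta,1]$ for all $x$, then for every $\eps>0$ there is $T_\eps$ such that $u_t(t,x)>0$ whenever $t\ge T_\eps$ and $u(t,x)\le1-\eps$.
\end{itemize}
\end{theo}

The restriction $u\le1-\eps$ cannot be dropped. Indeed, if $A=I$, $q=0$ and $u_0=\one_{\{x_1<0\}}$, then $1-u$ lies between $e^{-\nu t}e^{t\Delta}(1-u_0)$ and $e^{\nu t}e^{t\Delta}(1-u_0)$. Hence, for each $t>0$, one has $u(t+1,x)<u(t,x)$ when $-x_1$ is large.

The last result concerns entire solutions, that is, solutions in $\R\times\R^N$.

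\begin{theo}\label{th4}
Let $U$ and $u$ be entire solutions of~\eqref{eq} such that $U_t\ge0$ and, for some $a>0$,
$$U(t-a,x)\le u(t,x)\le U(t+a,x)\quad\text{for all }(t,x)\in\R\times\R^N.$$
Then $u_t\ge0$. Assume moreover that $A$, $q$ and $f$ are invariant under the translations of $G=\Z^N$ or of $G=\R^N$, and that there are $c>0$ and a unit vector $e$ such that
\begin{equation}\label{puls}
U(t+k\cdot e/c,\,x+k)=U(t,x)\quad\text{for all }k\in G\text{ and }(t,x)\in\R\times\R^N.
\end{equation}
Then $u$ satisfies~\eqref{puls} as well.
\end{theo}

In other words, whatever $f$ is, a solution trapped between two shifts of a monotone pulsating (respectively planar) front is itself a pulsating (respectively planar) front.

We now compare these results with earlier work. Eventual monotonicity in straight cylinders was studied by Roquejoffre~\cite{r}. Berestycki and Hamel~\cite{bh2} proved that invasion fronts increase in time when $f$ is nonincreasing near both limiting states. Their Liouville theorems for trapped solutions~\cite{bh1,bh2} also rely on the behavior of $f$ near these states. Zlato\v s~\cite{z} treated $u_t=\Delta u+f(x,u)$ in dimensions $N\le3$, for ignition reactions and some related classes. For spark-like and front-like solutions, and for solutions trapped between time shifts of an increasing one, he obtained a positive lower bound on $u_t$ at large times in the sets $\{\eps\le u\le1-\eps\}$. We do not obtain such a lower bound, but we get the sign of $u_t$ in every dimension and down to the level $0$. For homogeneous bistable and combustion equations, K.~Wang~\cite{w} showed under suitable assumptions that the level sets of entire solutions are Lipschitz graphs in the time direction.

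Grenier and Hamel~\cite{gh} considered Fisher-KPP reactions, with $q=0$ and coefficients which are asymptotically locally homogeneous. They proved that $u_t>0$ at large times in the sets $\{u\ge\eps\}$, and in the whole line for a special class of one-dimensional equations. Their conjecture is a particular case of Theorem~\ref{th2}(ii), since they show in~\cite[Lemma~2.1]{gh} that $u(1+\tau,\cdot)\ge u(1,\cdot)$ for all large $\tau$. The idea of starting from $T$-monotonicity is taken from their paper.

For precompact orbits of strongly monotone semiflows, Hirsch~\cite{h} showed that monotonicity under an open set of time shifts implies convergence. Pol\'a\v cik~\cite{p} and Mierczy\'nski~\cite{m} proved that, for smooth such semiflows, convergent trajectories are generically eventually monotone. These results do not apply to propagating solutions, whose orbits are not precompact in the uniform norm.

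Let us explain the method. The sliding method~\cite{bn} reduces an admissible time shift $\tau$ by a contradiction argument at a contact point. That point may escape to infinity, and this is where assumptions on $f$ are usually needed. We use instead the pointwise estimate
\begin{equation}\label{idea}
|u_t(s,x)|\le\frac{u(t+\tau,x)-u(t,x)}{\delta(\tau)}\quad\text{for }t\le s\le t+\delta(\tau),
\end{equation}
which holds for every $\tau$-monotone solution with an explicit $\delta(\tau)>0$. It allows one to replace $\tau$ by $\tau-\delta(\tau)$ at the price of waiting a time $5\tau$. Since $\delta(\tau)$ is proportional to $\tau$ for $\tau\le1$, the shift reaches $0$ in finite time.

Applying the Harnack inequality to increments is an idea from free boundary theory. There, Caffarelli~\cite{c} and Athanasopoulos, Caffarelli and Salsa~\cite{acs} showed that an $\eps$-monotone harmonic or caloric function is fully monotone in the interior, provided $\eps$ is small relative to the distance to the boundary. That argument works in one step and uses the scale invariance of the equation. Here $T$ may be much larger than the time scale of the reaction, and Proposition~\ref{prosharp}(i) shows that exponentially many steps can be needed.

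Section~\ref{sec2} collects the linear estimates and a bound on $u_t$. Theorem~\ref{th2} is proved in Section~\ref{sec3}, and Theorem~\ref{th1} and Corollary~\ref{cor1} in Section~\ref{sec4}. Sections~\ref{sec5}, \ref{sec6} and~\ref{sec7} contain the proofs of Theorem~\ref{th3}, Theorem~\ref{th4} and Proposition~\ref{prosharp}.

\begin{rem}
The proof of Theorem~\ref{th2}(i) uses the equation only through the estimates~\eqref{H} and~\eqref{R} below, applied to differences of time translates of $u$. By the Krylov-Safonov estimates~\cite{ks}, it therefore applies as well to classical solutions of $u_t=F(x,u,\nabla u,D^2u)$, when $F$ is uniformly elliptic and uniformly Lipschitz in $(u,\nabla u)$.
\end{rem}

\subsubsection*{Modeling and background}

In the imaging problem which motivates~\cite{gh}, $u$ is a density of tumor cells and a scanner detects the set $\{u(t,\cdot)>\sigma\}$ for some threshold $\sigma$. Our framework includes a diffusivity which jumps between tissues, and growth laws with an Allee effect. By Theorem~\ref{th1}, if the density is once everywhere above one of its earlier states, then after a finite time the observed region never recedes. This time is the same for all thresholds $\sigma$.

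\section{Time increments and time derivatives}\label{sec2}

Write $\cL w=\dv(A\nabla w)+q\cdot\nabla w$ and $Q_r(t,x)=(t-r^2,t]\times B_r(x)$. Let $\cS$ be the class of weak solutions of the linear equations
\begin{equation}\label{lin}
w_t=\cL w+V(t,x)\,w,\qquad V\text{ measurable},\ |V|\le\nu.
\end{equation}
The difference of two solutions of~\eqref{eq} belongs to $\cS$. As~\eqref{eq} is autonomous, so do the increments $u(\cdot+h,\cdot)-u$.

We use two classical estimates~\cite{mo,as}. There are universal constants $H>1$ and $\alpha\in(0,1)$ such that, if $0<r\le1$ and $w\in\cS$ in $Q_{2r}(t,x)$, then
\begin{equation}\label{H}
w(s,y)\le H\,w(t,x)\quad\text{for }t-2r^2\le s\le t-r^2,\ |y-x|\le r,\text{ provided }w\ge0,
\end{equation}
and, whatever the sign of $w$,
\begin{equation}\label{R}
|w(s,y)-w(t,x)|\le H\Big(\frac{t-s+|x-y|^2}{r^2}\Big)^{\alpha}\sup_{Q_{2r}(t,x)}|w|\quad\text{for }(s,y)\in Q_r(t,x).
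\end{equation}
The first one implies the strong maximum principle. We also use Aronson's bounds~\cite{a} for the fundamental solution $\Gamma$ of $\partial_t-\cL$: for each $t_0>0$ there is $K=K(N,\nu,t_0)$ such that
\begin{equation}\label{aronson}
K^{-1}t^{-N/2}e^{-K|x-y|^2/t}\le\Gamma(t,x,y)\le K\,t^{-N/2}e^{-|x-y|^2/(Kt)}\quad\text{for }0<t\le t_0.
\end{equation}
Note that $\int\Gamma(t,x,y)\,dy=1$.

\begin{lem}\label{lemchain}
Let $s<t$, and let $w\in\cS$ be nonnegative.
\begin{itemize}
\item[\rm(i)] If $w$ is defined in $(s-3r^2,t]\times B_{2r}(x)$ with $0<r\le1$ and $r^2\le t-s$, then $w(s,y)\le H^{(t-s)/r^2}w(t,x)$ for $|y-x|\le r$.
\item[\rm(ii)] If $w$ is defined in $(s-3,t]\times\R^N$, then $w(s,y)\le H^{1+t-s+|x-y|^2/(t-s)}\,w(t,x)$ for all $x,y\in\R^N$.
\end{itemize}
\end{lem}

\begin{proof}
For (i), put $n=\lfloor(t-s)/r^2\rfloor$ and apply~\eqref{H} at the $n$ points $(t-jr^2,x)$, $0\le j<n$. For (ii), put $n=\lceil\max(t-s,|x-y|^2/(t-s))\rceil$ and $r^2=(t-s)/n$. Then $r\le1$ and $|x-y|/n\le r$. Cut the segment from $(s,y)$ to $(t,x)$ into $n$ equal parts and apply~\eqref{H} to each of them.
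\end{proof}

The next lemma bounds $u_t$ by the oscillation of $u$ \emph{in the time variable alone}. It is essential that neither the size of $u$ nor its spatial oscillation enters.

\begin{lem}\label{lemder}
If $u$ solves~\eqref{eq} in an open set, then $u_t$ is continuous and belongs to $\cS$. Furthermore, there is a universal constant $C_1\ge1$ with the following property. If this set contains $Q_{2r}(t,x)$, with $0<r\le1$, and if $|u(s,y)-u(s',y)|\le M$ for all $(s,y),(s',y)\in Q_{2r}(t,x)$, then
$$|u_t(t,x)|\le C_1M/r^2.$$
\end{lem}

\begin{proof}
Fix $0<h\le r^2$ and set $D(s,y)=(u(s,y)-u(s-h,y))/h$. In $Q_r(t,x)$, one has $D\in\cS$ and $|D|\le M/h$. Define
$$d(s,y)=\min\big(\sqrt{s-t+r^2},\,r-|y-x|\big),\qquad S=\sup_{Q_r(t,x)}d^2|D|<+\infty.$$
Let $\lambda\in(0,1)$ be given by $4H\lambda^\alpha=1/2$. Take $(s,y)\in Q_r(t,x)$ and $\varrho=d(s,y)/4$. The cylinder $Q_{2\varrho}(s,y)$ is contained in $Q_r(t,x)$, and $d\ge2\varrho$ in it. Hence $|D|\le S/(4\varrho^2)$ there, and~\eqref{R} gives
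$$|D(s,y)-D(s',y)|\le H\lambda^\alpha\,\frac{S}{4\varrho^2}\quad\text{for }0\le s-s'\le\lambda\varrho^2.$$
Let $n\ge1$ be the integer such that $(n-1)h<\lambda\varrho^2\le nh$. Since $s-nh>t-2r^2$, one has
$$\Big|\frac1n\sum_{j=0}^{n-1}D(s-jh,y)\Big|=\frac{|u(s,y)-u(s-nh,y)|}{nh}\le\frac{M}{\lambda\varrho^2}.$$
The last two inequalities yield $d(s,y)^2|D(s,y)|\le16M/\lambda+S/2$. Therefore $S\le C_1M$ with $C_1=32/\lambda$, and in particular $|D(t,x)|\le C_1M/r^2$.

This bound does not depend on $h$. The difference quotients of any solution are thus locally bounded, uniformly as $h\to0$. They are then locally equicontinuous by~\eqref{R}, and their gradients are bounded in $L^2_{loc}$ by the energy inequality. So they converge locally uniformly to $u_t$. Passing to the weak-$*$ limit in their potentials along a subsequence, one gets $u_t\in\cS$.
\end{proof}

\section{From $T$-monotonicity to monotonicity in time}\label{sec3}

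Define
$$\kappa=\frac1{32\,C_1H^{10}}\qquad\text{and}\qquad\delta(\tau)=\min(\tau,1)\,\kappa^{\max(\tau,1)}\quad\text{for }\tau>0.$$
Notice that $\delta(\tau)\le\tau/32$. The following lemma is the key step.

\begin{lem}\label{lemkey}
Let $\tau>0$ and let $u$ be a solution of~\eqref{eq} which is $\tau$-monotone in $(a,b]\times B_R(x_0)$. Then $u$ is $(\tau-\delta(\tau))$-monotone in $(a+5\tau,b]\times B_{R-\sqrt{\min(\tau,1)}}(x_0)$.
\end{lem}

\begin{proof}
Put $r=\frac12\sqrt{\min(\tau,1)}$, so that $r^2\le\tau/4$. Let $(t_1,x)$ and $(t_2,x)$ be two points of the smaller cylinder such that $t_2-t_1=\tau-h$ with $0<h\le\delta(\tau)$. It is enough to show that $u(t_1,x)\le u(t_2,x)$. Set $t=t_1-h$, whence $t_2=t+\tau$. The function
$$w(s,y)=u(s+\tau,y)-u(s,y)$$
is nonnegative and belongs to $\cS$ in $(t-4\tau,t]\times B_{2r}(x)$.

We first bound the oscillation of $u$ in time. Let $s,s'\in[t-\tau/2,t+\tau/2]$ and $y\in B_r(x)$. Since $s'-(s-2\tau)\ge\tau$, the $\tau$-monotonicity implies that
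$$u(s,y)-u(s',y)\le u(s,y)-u(s-2\tau,y)=w(s-\tau,y)+w(s-2\tau,y).$$
Both times $s-\tau$ and $s-2\tau$ lie in $[t-5\tau/2,t-\tau/2]$. They are \emph{earlier} than $t$, even when $s$ is later than $t$. Lemma~\ref{lemchain}(i) can therefore be applied, and $5\tau/(2r^2)=10\max(\tau,1)$. By symmetry in $s$ and $s'$, we obtain
$$|u(s,y)-u(s',y)|\le M:=2\,H^{10\max(\tau,1)}\,w(t,x).$$

Now, for $s\in[t,t+\delta(\tau)]$, the cylinder $Q_r(s,x)$ is contained in $[t-\tau/2,t+\tau/2]\times B_r(x)$. Lemma~\ref{lemder}, used with radius $r/2$, gives
$$|u_t(s,x)|\le\frac{4C_1M}{r^2}=\frac{32\,C_1H^{10\max(\tau,1)}}{\min(\tau,1)}\,w(t,x)\le\frac{w(t,x)}{\delta(\tau)},$$
which is~\eqref{idea}. Integrating from $t$ to $t_1=t+h$, one finds
$$u(t_1,x)-u(t,x)\le w(t,x)=u(t_2,x)-u(t,x),$$
and the lemma is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
(i) Define $\tau_0=T$ and $\tau_{n+1}=\tau_n-\delta(\tau_n)$. As long as $\tau_n\ge1$, one has $\delta(\tau_n)\ge\kappa^T$, so this happens for at most $T\kappa^{-T}+1$ indices. Afterwards $\tau_{n+1}=(1-\kappa)\tau_n$. Hence $\tau_n\to0$ and
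$$\sum_{n\ge0}\Big(5\tau_n+\sqrt{\min(\tau_n,1)}\Big)\le(5T+1)(T\kappa^{-T}+1)+\frac7\kappa\le e^{CT}-1$$
for a universal constant $C$. By induction, Lemma~\ref{lemkey} shows that $u$ is $\tau_n$-monotone in $Q_1(t,x)$ for every $n$. Thus $u$ is nondecreasing in time in $Q_1(t,x)$, and $u_t(t,x)\ge0$.

(ii) By comparison, $u$ is $T$-monotone in $(0,+\infty)\times\R^N$, whence $u_t\ge0$ for $t\ge R$ by~(i). Suppose that $u_t(t_0,x_0)=0$ for some $t_0>R$ and $x_0\in\R^N$. Since $u_t\in\cS$, the strong maximum principle gives $u_t=0$ in $(R,t_0]\times\R^N$. By uniqueness, $u(t,\cdot)=u(t_0,\cdot)$ for all $t>R$. For each $\tau\ge T$, the nonnegative function $u(\cdot+\tau,\cdot)-u\in\cS$ then vanishes for $t>R$, and therefore for all $t>0$ by the strong maximum principle. Taking $\tau$ large, we conclude that $u(t,\cdot)=u(t_0,\cdot)$ for all $t>0$.
\end{proof}

\section{Localized initial conditions}\label{sec4}

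In this section $f(\cdot,0)=0$ and $u_0$ is localized. Then $u\in\cS$, and $u>0$ for $t>0$. We begin by comparing the tails of $u$ at different times.

\begin{lem}\label{lemtail}
Let $t_0>0$. There is $L_0>0$ such that, for all $m>0$ and $L_1\ge L_0$, there is $R_1>0$ for which
$$\big(s\ge3,\ \ u(s,0)\ge m,\ \ L_0\le L\le L_1,\ \ |x|\ge R_1\big)\ \Longrightarrow\ u(s+L,x)>u(t_0,x).$$
The numbers $L_0$ and $R_1$ depend on $u$ and on the equation only through $N$, $\nu$, $C_0$ and $\beta$.
\end{lem}

\begin{proof}
By comparison, $u(t_0,x)\le e^{\nu t_0}\int\Gamma(t_0,x,y)u_0(y)\,dy$. So~\eqref{gauss} and~\eqref{aronson} provide $K,\gamma>0$ such that $u(t_0,x)\le Ke^{-2\gamma|x|^2}$ in $\R^N$. Put $L_0=(\ln H)/\gamma$. For $s$ and $L$ as in the statement, Lemma~\ref{lemchain}(ii) gives
$$u(s+L,x)\ge m\,H^{-1-L-|x|^2/L}\ge m\,H^{-1-L_1}e^{-\gamma|x|^2}.$$
This is larger than $Ke^{-2\gamma|x|^2}$ for $|x|$ large.
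\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
It is clear that (a) implies (c).

\emph{(c) implies (b).} One has $u(s,0)\ge m:=u(t_0,0)>0$ for all large $s$. Lemma~\ref{lemtail} with $L=L_1=L_0$ then provides $R_1$ such that $u(t,\cdot)>u(t_0,\cdot)$ outside $B_{R_1}$ for all large $t$. Since $u$ is bounded, the functions $u(t,\cdot)$, $t\ge1$, are equicontinuous by~\eqref{R}. Property~(c) and a finite covering of $\overline{B_{R_1}}$ show that $u(t,\cdot)>u(t_0,\cdot)$ in this ball too, for all large $t$. Thus (b) holds.

\emph{(b) implies (a).} Put $P=|t_2-t_1|$ and $t_0=t_1+t_2+3$. Let $L_0$ be given by Lemma~\ref{lemtail}, and fix an integer $n$ such that $nP\ge L_0+1$. That lemma, with $s=t_0$, gives $R_1$ such that
\begin{equation}\label{far}
u(t_0+\tau,x)>u(t_0,x)\quad\text{for }|\tau-nP|\le1\text{ and }|x|\ge R_1.
\end{equation}
If $t_2<t_1$, the comparison principle would yield $u(t_0+nP,\cdot)\le u(t_0,\cdot)$, contradicting~\eqref{far}. So $t_1<t_2$, and $u(\cdot+nP,\cdot)-u\in\cS$ is nonnegative for $t>t_1$. By~\eqref{far} and the strong maximum principle, this function is positive in $\R^N$ at time $t_0$. Using its continuity on $\overline{B_{R_1}}$ and~\eqref{far} again, we see that the set
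$$\Sigma=\{\tau>0:\ u(t_0+\tau,\cdot)\ge u(t_0,\cdot)\text{ in }\R^N\}$$
contains an open interval around $nP$. But $\Sigma$ is stable under addition, by comparison. It therefore contains a half-line $[T,+\infty)$. The solution $u(t_0+\cdot,\cdot)$ is not stationary, by~\eqref{far}, and (a) follows from Theorem~\ref{th2}(ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
(i) The function $p-u\in\cS$ is nonnegative. If it is positive in $\R^N$ at time $2$, then (c) holds. Otherwise it vanishes for $0<t\le2$, and (b) holds. In either case Theorem~\ref{th1} applies.

(ii) For $|\xi|\le c$, the function $u^\xi(t,x)=u(t,x+t\xi)$ solves~\eqref{eq} with $q+\xi$ instead of $q$, and with the same initial condition. We replace $\nu$ by $\nu+c$. By assumption, $u^\xi(t,0)\to1$ as $t\to+\infty$, uniformly in $\xi$. Lemma~\ref{lemtail} then gives $R_1$ and $t_1$, independent of $\xi$, such that $u^\xi(t,\cdot)>u^\xi(3,\cdot)$ outside $B_{R_1}$ for $t\ge t_1$. In $B_{R_1}$, Lemma~\ref{lemchain}(ii) yields, for $t\ge3$,
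$$1-u^\xi(t,x)\le H^{2+R_1^2}\big(1-u^\xi(t+1,0)\big),$$
and the right-hand side tends to $0$ uniformly in $\xi$. On the other hand, $\sup u^\xi(3,\cdot)=\max u(3,\cdot)<1$. So there is $T\ge1$, independent of $\xi$, such that $u^\xi(3+\tau,\cdot)>u^\xi(3,\cdot)$ in $\R^N$ for all $\tau\ge T$. By Theorem~\ref{th2}(ii),
$$u_t+\xi\cdot\nabla u>0\quad\text{in }(3+e^{CT},+\infty)\times\R^N,\text{ for all }|\xi|\le c.$$
Minimizing over $\xi$ at each point completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{th3}}\label{sec5}

By~\eqref{inv}, \eqref{supp} and comparison,
\begin{equation}\label{unif}
u(t,\cdot)\to1\ \text{ as }t\to+\infty,\text{ uniformly in }Y+B_r,\text{ for every }r>0.
\end{equation}
If $\|u_0\|_\infty<1$, it follows that $u(\tau,\cdot)\ge u_0$ for all large $\tau$ and that $u$ is not stationary. Part~(i) is then a consequence of Theorem~\ref{th2}(ii).

We turn to part~(ii). Here $u$ need not be $T$-monotone in the whole space, and we shall use the local form of Theorem~\ref{th2}. Recall that $u$ and $1-u$ are nonnegative elements of $\cS$.

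\medskip
\emph{Step 1: values close to $1$ keep approaching $1$.} We claim that there is $\eta_0\in(0,\min(\eta,1/2)]$ such that, for every $\eps>0$, there is $T(\eps)\ge1$ for which
\begin{equation}\label{I}
\big(t>0,\ \ u(t,x)\ge1-\eta_0,\ \ \tau\ge T(\eps)\big)\ \Longrightarrow\ u(t+\tau,x)\ge1-\eps.
\end{equation}
Choose $\eta_0$ so that $H^{2+\rho^2}\eta_0\le1-\theta$. If $t\ge4$ and $u(t,x)\ge1-\eta_0$, Lemma~\ref{lemchain}(ii) applied to $1-u$ shows that $u(t-1,\cdot)\ge\theta$ in $B_\rho(x)$, and we conclude by~\eqref{inv}. If $t\le4$ and $u(t,x)\ge1/2$, then $x$ is at a bounded distance from $Y$ by~\eqref{supp} and~\eqref{aronson}, and we conclude by~\eqref{unif}. Increasing $T(\eps)$, we may also assume that $u(\tau,\cdot)\ge1-\eps$ in $Y+B_{R_0}$ for all $\tau\ge T(\eps)$.

From now on we fix $T=T(\eta_0/4)$. For $\tau\ge T$, we write $z(t,x)=u(t,x)-u(t+\tau,x)$.

\medskip
\emph{Step 2: $z\le0$ wherever $u\le1-\eta_0/2$.} By~\eqref{I}, one has $z<0$ wherever $1-\eta_0\le u\le1-\eta_0/2$. Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $1$ in $[0,1-\eta_0]$ and to $0$ in $[1-\eta_0/2,1]$. Near each point of $(0,+\infty)\times\R^N$, the function $\zeta=\chi(u)z^+$ coincides either with $z^+$ or with $0$. It is thus a bounded weak subsolution of $\zeta_t=\cL\zeta+\nu\zeta$. Its initial value $\chi(u_0)(u_0-u(\tau,\cdot))^+$ is zero, because $u_0=0$ outside $Y+B_{R_0}$ and $u(\tau,\cdot)\ge1-\eta_0/4$ in that set. Hence $\zeta=0$, which proves the claim.

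Together with~\eqref{I}, this gives
\begin{equation}\label{zpos}
z(t,x)>0\ \Longrightarrow\ u(t,x)>u(t+\tau,x)\ge1-\eta_0/4.
\end{equation}
As $f(x,\cdot)$ is nonincreasing in $[1-\eta,1]$, the function $z^+$ is a subsolution of $\zeta_t=\cL\zeta$. In particular, $m(t)=\sup_{\R^N}z^+(t,\cdot)$ is nonincreasing.

\medskip
\emph{Step 3: $m(t)\to0$ as $t\to+\infty$, uniformly in $\tau\ge T$.} Let $\eps>0$, $s=T(\eps/2)$ and $t\ge s+1$. Suppose that $z(t,x)\ge\eps$, whence $m(t-s)\ge\eps$. Then $u(t+\tau,x)\le1-\eps$, so that $u(t+\tau-s,x)<1-\eta_0$ by~\eqref{I}, and $z(t-s,x)\le0$ by~\eqref{zpos}. By~\eqref{R}, one has $z(t-s,\cdot)\le\eps/2$ in a ball $B_r(x)$ whose radius depends only on $\eps$, $N$ and $\nu$. Therefore
$$z(t,x)\le\int_{\R^N}\Gamma(s,x,y)\,z^+(t-s,y)\,dy\le m(t-s)-\frac\eps2\int_{B_r(x)}\Gamma(s,x,y)\,dy\le m(t-s)-\gamma,$$
where, by~\eqref{aronson}, $\gamma>0$ is independent of $t$, $x$ and $\tau$. We have shown that $m(t)\le\max(\eps,m(t-s)-\gamma)$. Since $m\le1$, it follows that $m(t)\le\eps$ for $t\ge1+s\lceil1/\gamma\rceil$.

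\medskip
\emph{Step 4: for every $\eps>0$, there is $t_\eps$ such that}
\begin{equation}\label{Tloc}
\big(t\ge t_\eps,\ \ u(t,x)\le1-\eps,\ \ \tau\ge T\big)\ \Longrightarrow\ u(t+\tau,x)\ge u(t,x).
\end{equation}
Let $s=T(\eps/2)$. By Step~2 and~\eqref{I}, only the case $u(t,x)>1-\eta_0/2$ and $\tau<s$ needs a proof. Put $n=\lceil s/\tau\rceil$, so that $s\le n\tau\le2s$ and $n\le2s$, and assume that $t>2s+3$. By~\eqref{I}, one has $u(t-n\tau,x)<1-\eta_0$. The function $w=-z$ thus satisfies
\begin{equation}\label{sumw}
\sum_{j=1}^nw(t-j\tau,x)=u(t,x)-u(t-n\tau,x)\ge\eta_0/2.
\end{equation}
Let $\mu=m(t-2s-3)$. After time $t-2s-3$, one has $w\ge-\mu$, whence $\widetilde w:=w+2\mu\ge|w|$. If $V$ is the potential of $w$ in~\eqref{lin}, then $\widetilde w$ solves~\eqref{lin} with potential $Vw/\widetilde w$ (set equal to $0$ where $\widetilde w=0$). So $\widetilde w\in\cS$. Lemma~\ref{lemchain}(ii) and~\eqref{sumw} give
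$$\eta_0/2\le2s\,H^{1+2s}\big(w(t,x)+2\mu\big).$$
By Step~3, $w(t,x)>0$ as soon as $t$ is large, uniformly in $x$ and $\tau$. This proves~\eqref{Tloc}.

\medskip
\emph{Step 5: conclusion.} We may assume that $\eps\le\eta_0$. Put $s=T(\eps/2)$ and $R'=e^{CT}+s+1$. We claim that there is $\eps'>0$ such that, for $t\ge R'+4$,
\begin{equation}\label{stay}
u(t,x)\le1-\eps\ \Longrightarrow\ u\le1-\eps'\ \text{ in }[t-R',t]\times B_{R'}(x).
\end{equation}
Indeed, suppose that $1-u(t',y')<\eps'$ at some point of this cylinder. For each $\varrho>0$, Lemma~\ref{lemchain}(ii) gives $1-u(t'-1,\cdot)\le K_\varrho\,\eps'$ in $B_\varrho(x)$, with $K_\varrho=H^{2+(R'+\varrho)^2}$. By comparison,
$$1-u(t,x)\le e^{\nu(R'+1)}\Big(K_\varrho\,\eps'+\int_{|y-x|\ge\varrho}\Gamma(t-t'+1,x,y)\,dy\Big).$$
By~\eqref{aronson}, the right-hand side is less than $\eps$ if we choose first $\varrho$ large and then $\eps'$ small. This proves~\eqref{stay}.

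Let now $t$ be large, and let $u(t,x)\le1-\eps$. By~\eqref{Tloc} and~\eqref{stay}, $u$ is $T$-monotone in $[t-R',t]\times B_{R'}(x)$. Theorem~\ref{th2}(i) yields
\begin{equation}\label{nonneg}
u_t\ge0\quad\text{in }[t-s-1,t]\times B_1(x).
\end{equation}
It remains to exclude that $u_t(t,x)=0$. For $t$ large, $u(t,\cdot)>1-\eps$ on $Y$. Moving along a segment from $x$ to a point of $Y$, let $x_1$ be the first point where $u(t,x_1)=1-\eps$. Property~\eqref{nonneg} holds with $x$ replaced by any point of $[x,x_1]$. If $u_t(t,x)=0$, the strong maximum principle then gives $u_t(\cdot,x_1)=0$ in $[t-s,t]$. Hence $u(t-s,x_1)=1-\eps\ge1-\eta_0$, and~\eqref{I} implies that $u(t,x_1)\ge1-\eps/2$. This contradiction completes the proof of Theorem~\ref{th3}.\qed

\section{Proof of Theorem~\ref{th4}}\label{sec6}

For $\tau\ge2a$, one has $u(t+\tau,x)\ge U(t+a,x)\ge u(t,x)$. So $u$ is $2a$-monotone in $\R\times\R^N$, and $u_t\ge0$ by Theorem~\ref{th2}(i). Lemma~\ref{lemchain}(ii), applied to $u_t$, then provides a constant $K_1$ such that
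\begin{equation}\label{utH}
0\le u_t(s,x)\le K_1\big(u(t+1,x)-u(t,x)\big)\quad\text{whenever }|s-t|\le1/4.
\end{equation}
Indeed, $u_t(s,x)\le H^{9/4}u_t(s',x)$ for all $s'\in[t+1/2,t+1]$, and it suffices to integrate in $s'$.

Assume now~\eqref{puls}. For $k\in G$, the function $u^k(t,x)=u(t+k\cdot e/c,x+k)$ solves~\eqref{eq} and lies between the same two shifts of $U$ as $u$ does. Therefore
\begin{equation}\label{trap}
u(t-2a,x)\le u^k(t,x)\le u(t+2a,x)\quad\text{for all }k\in G\text{ and }(t,x)\in\R\times\R^N.
\end{equation}
Fix $k\in G$ such that $|k\cdot e|/c\ge2a+2$, and define
$$\tau_*=\min\{\tau\ge0:\ u^k(\cdot+\tau,\cdot)\ge u\}\in[0,2a].$$
Suppose that $\tau_*>0$. Put $\sigma=\tau_*+k\cdot e/c$, so that $|\sigma|\ge2$, and
$$z(t,x)=u(t+\sigma,x+k)-u(t,x).$$
This is a nonnegative element of $\cS$. Fix an integer $n$ such that $n\tau_*\ge2a+1$. Applying~\eqref{trap} to $\pm nk$, we get, for all $(t,x)$,
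\begin{equation}\label{iter}
u(t+n\sigma,x+nk)\ge u(t+1,x)\quad\text{and}\quad u(t+1-n\sigma,x-nk)\le u(t,x).
\end{equation}

\emph{Case $\sigma\ge2$.} By the second inequality in~\eqref{iter} and Lemma~\ref{lemchain}(ii),
$$u(t+1,x)-u(t,x)\le\sum_{j=1}^nz(t+1-j\sigma,x-jk)\le K_2\,z(t,x),$$
with $K_2$ independent of $(t,x)$. Let $0<h\le\min(1/4,\tau_*,1/(K_1K_2))$. By~\eqref{utH}, one has $u(t+h,x)-u(t,x)\le z(t,x)$, that is, $u(t+h,x)\le u(t+\sigma,x+k)$.

\emph{Case $\sigma\le-2$.} Put $(t',x')=(t+\sigma,x+k)$. By the first inequality in~\eqref{iter} and Lemma~\ref{lemchain}(ii),
$$u(t'+1,x')-u(t',x')\le\sum_{j=1}^nz(t+j\sigma,x+jk)\le K_2\,z(t,x).$$
With $h$ as above, \eqref{utH} gives $u(t',x')-u(t'-h,x')\le z(t,x)$, that is, $u(t,x)\le u(t+\sigma-h,x+k)$.

In both cases $u^k(\cdot+\tau_*-h,\cdot)\ge u$, which contradicts the definition of $\tau_*$. Thus $u^k\ge u$. The same argument applies to $-k$, whence $u^k=u$. The set $\{k\in G:u^k=u\}$ is a subgroup of $G$, and every element of $G$ is a difference of two elements satisfying $|k\cdot e|/c\ge2a+2$. So $u^k=u$ for all $k\in G$.\qed

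\section{Proof of Proposition~\ref{prosharp}}\label{sec7}

(i) The drift will carry a pulse and a gap of width comparable to $T$. They survive for an exponentially long time, by the metastability of the Allen-Cahn equation discovered in~\cite{cp,fh}. We give a direct proof, with subsolutions of Fife-McLeod type~\cite{fm}.

Let $g(s)=2s(1-s^2)$ and $\phi=\tanh$. Then $\phi''=-g(\phi)$, $\phi'=1-\phi^2$ and $|\phi''|\le2\phi'$, while $\phi'(r)\le4e^{-2|r|}$ and $1-|\phi(r)|\le2e^{-2|r|}$. The mean value theorem gives
\begin{equation}\label{g}
g(\phi)-g(\phi-b)\le b\,(6\phi'-3)\quad\text{for }0\le b\le1/12.
\end{equation}
Let $\ell=T/11$ be large and $\eps=e^{-\ell}$. Take $u_0=1-\eps$ in $(-\infty,0)\cup(4\ell,8\ell)$, and $u_0=-1$ elsewhere. The function $v(t,y)=u(t,y+t)$ solves $v_t=v_{yy}+g(v)$.

By~\eqref{g}, the function
$$v_1(t,y)=\phi\big(-y-\ell-6\eps(1-e^{-t})\big)-\eps e^{-t}$$
satisfies $\partial_tv_1-\partial_{yy}v_1-g(v_1)\le-2\eps e^{-t}$. Moreover $v_1(0,\cdot)\le u_0$. For $\tau\ge11\ell$ and $x\le8\ell$, it follows that
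$$u(\tau,x)\ge v_1(\tau,x-\tau)\ge\phi(\ell)-\eps/2\ge1-\eps.$$
For $x>8\ell$, one has $u(\tau,x)\ge-1=u_0(x)$. Hence $u(\tau,\cdot)\ge u_0$ for all $\tau\ge T$.

Next, let $\varrho(y)=|y|$ for $|y|\ge1$ and $\varrho(y)=(1+y^2)/2$ for $|y|\le1$. Set
$$v_2(t,y)=\phi\big(\ell-6\eps t-\varrho(y)\big)-\eps\quad\text{for }0\le t\le2e^\ell.$$
Using~\eqref{g} again, one finds, almost everywhere,
\begin{align*}
\partial_tv_2-\partial_{yy}v_2-g(v_2)&=-6\eps\phi'+g(\phi)-g(\phi-\eps)+(1-\varrho'^2)\phi''+\varrho''\phi'\\
&\le-3\eps+3\phi'\,\one_{\{|y|\le1\}}\le0,
\end{align*}
because $\phi'\le4e^{-2(\ell-13)}\le\eps$ when $|y|\le1$. Furthermore, $v_2(0,\cdot)\le1-\eps$ in $\R$, and $v_2(0,y)\le-1$ for $|y|\ge2\ell$. So $v_2(0,\cdot-6\ell)\le u_0\le-v_2(0,\cdot-2\ell)$. Since $g$ is odd, the comparison principle gives
$$v(t,6\ell)\ge v_2(t,0)>0\quad\text{and}\quad v(t,2\ell)\le-v_2(t,0)<0\quad\text{for }0\le t\le2e^\ell.$$
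At $x=e^\ell+6\ell$, this means that $u(e^\ell,x)>0>u(e^\ell+4\ell,x)$. Thus $u_t(t,x)<0$ for some $t\ge e^\ell=e^{T/11}$.

(ii) Put $x_n=(4^n,0,\dots,0)$ and $a_n=e^{-\psi(4^n+1)}$, and take
$$u_0=\one_{B_r}+\sum_{n\ge n_0}a_n\one_{B_1(x_n)}.$$
Here $r$ is so large that $u$ is invading~\cite{aw}, and $n_0$ is so large that the balls are disjoint. Then $u_0(x)\le e^{-\psi(|x|)}$ outside $B_r$. Fix $t>0$. Since $u(s,\cdot)\le e^{\nu s}e^{s\Delta}u_0$ and $u_0$ tends to $0$ at infinity, the functions $f(u(s,\cdot))$, $0<s\le t$, vanish outside a fixed ball. For large $n$, that ball and all the other components of the support of $u_0$ are at distance at least $|x_n|/2$ from $x_n$. Duhamel's formula therefore gives, for some $\gamma=\gamma(t)>0$,
$$u(t,x_n)=a_n\,(e^{t\Delta}\one_{B_1})(0)+O\big(e^{-\gamma|x_n|^2}\big)\quad\text{as }n\to+\infty.$$
The error term is $o(a_n)$ because $\psi(r)=o(r^2)$, and $(e^{t\Delta}\one_{B_1})(0)$ is strictly decreasing in $t$. Hence, for every $t>0$, one has $u(t+1,x_n)<u(t,x_n)$ for all large $n$.\qed

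\end{document}
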